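\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large deviations for H\"older cocycles]{Large deviations for H\"older cocycles without bunching or irreducibility}
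\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact exponential rate of the joint upper tails of the norms of finitely many arbitrary H\"older cocycles over a one-sided subshift of finite type, for every weak Gibbs measure. This covers products of the largest singular values and derivatives of non-conformal repellers. The rate is an explicit minimum of finitely many convex functions. A full large deviation principle always holds for the supremum of the norm over cylinders, and it holds for the norm itself under fiber bunching. Examples show that the bunching constant is optimal and that the result on upper tails is false over two-sided shifts.
\end{abstract}

\maketitle

\section{Introduction}

Large deviation theory asks how unlikely it is that a finite time average stays away from its limit. For Birkhoff sums over uniformly expanding systems the answer goes back to Young \cite{Yo} and Kifer \cite{Ki}: the rate is the least deficit of free energy among invariant measures with the prescribed average. In dimension larger than one, however, Lyapunov exponents are not Birkhoff averages. Given a linear cocycle $A$ and a reference measure $\mu$, one would like to know the exact exponential size of
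\[
\mu\{x:\|A^n(x)\|\ge e^{an}\},
\]
of the opposite tail, and of the corresponding sets for the other singular values.

Varandas and Zhao \cite{VZ} extended Young's bounds to weak Gibbs measures and non-additive observables, with Lyapunov exponents as the main application. Their observables are either asymptotically additive, or sub-additive with a weak Bowen property and an equicontinuity property. In both cases the limiting average is a continuous function of the invariant measure. For cocycles this can fail even when the matrices are diagonal.

Outside that class, the exact rates in the literature known to us require irreducibility together with control of distortion. For independent matrices there are the theorems of Le Page \cite{LP} and Guivarc'h and Le Page \cite{GL}, and Sert's full large deviation principle for the singular values of Zariski dense products \cite{Se}; see also \cite{Co}. Park and Piraino \cite{PP} obtained the rate near the mean for fiber-bunched cocycles that are pinching and twisting. Related results in this typical setting are in \cite{Rus,MV}. Exponential estimates without an exact rate were proved in \cite{GS,DKP} for several classes of cocycles with holonomies. Gou\"ezel and Stoyanov \cite{GS} also showed that such estimates fail for general continuous cocycles.

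Here we remove both kinds of hypothesis from the upper tail. For every finite family of H\"older cocycles over a one-sided subshift of finite type, and every weak Gibbs measure, the joint upper tails of the norms have an exact rate. The cheapest way to deviate is to follow boundedly many invariant measures in succession, while the growth passes from one irreducible factor of the cocycle to another. The permitted passages are determined by an algebraic group attached to the cocycle, and the rate is in general not convex. We also describe what happens in the lower tail. It has an exact rate for the supremum of the norm over cylinders, and for the norm itself under fiber bunching. As soon as the bunching inequality is reversed, the rate may fail to exist.

The difficulty is that without bunching the matrix $A^n(x)$ is not determined, even on the exponential scale, by the first $n$ symbols of $x$. Orbit segments therefore cannot be glued in the usual way. We build orbits backwards instead, and follow a linear functional rather than a matrix. Along a typical past, a direction of fastest growth depends on the future in a H\"older way, whatever the size of the cocycle. Such directions generate invariant subbundles. This allows us to steer any functional so that it grows at the required speed, and compactness makes the steering uniform.

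Several ingredients have well-known ancestors. We use a H\"older version of Zimmer's algebraic hull \cite{Zi}. Lemma~\ref{l.fast} is a variant of Ruelle's perturbation theorem \cite{Ru}, and Proposition~\ref{p.steer} is close in spirit to the theorem of Furstenberg and Kifer \cite{FK}. Zariski connectedness is used to treat several norms at once, as in \cite{BM}. Non-convex rates are familiar from reducible Markov chains; see \cite{Da}.

Section~2 contains the definitions and Section~3 the statements. Section~4 gives examples, including those showing that the hypotheses are sharp. The main theorems are proved in Section~5. Appendix~A recalls the distortion estimate for fiber-bunched cocycles.

\section{Preliminaries}

Throughout, $\sigma:\Sigma\to\Sigma$ is a transitive one-sided subshift of finite type on $q$ symbols, with the metric $\dist(x,y)=\theta^{\min\{i\ge0:\,x_i\ne y_i\}}$, where $0<\theta<1$. The iterated preimages of every point are dense. We write $[w]$ for the cylinder of a word $w$, $[x]_n$ for the cylinder of length $n$ containing $x$, and $S_nf$ for Birkhoff sums. A map is called H\"older if it is H\"older for some exponent. Inequalities between vectors are understood coordinatewise, and $\one=(1,\dots,1)$.

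\subsection{Weak Gibbs measures}

A Borel probability $\mu$ on $\Sigma$, not necessarily invariant, is \emph{weak Gibbs} if there is a continuous function $\varphi$ such that
\begin{equation}\label{e.gibbs}
\sup_{x\in\Sigma}\big|\log\mu([x]_n)-S_n\varphi(x)\big|=o(n).
\end{equation}
The pressure has been absorbed into $\varphi$, so that $P(\varphi)=0$. Equilibrium states of H\"older potentials are examples. By a theorem of Cuneo \cite{Cu}, allowing asymptotically additive sequences in place of $S_n\varphi$, as in \cite{VZ}, gives the same class of measures. The \emph{cost} of an invariant probability $\nu$ is
\[
I(\nu)=-h(\nu)-\int\varphi\,d\nu\ \ge0 .
\]
This function is bounded, affine and lower semicontinuous. It vanishes exactly at the equilibrium states of $\varphi$.

\subsection{Cocycles and their reductions}

Let $V_1,\dots,V_m$ be Euclidean spaces, let $D=\sum_j\dim V_j$, and let $A_j:\Sigma\to\GL(V_j)$ be H\"older. We regard $A=(A_1,\dots,A_m)$ as one cocycle with values in $\prod_j\GL(V_j)$. Put $A^n(x)=A(\sigma^{n-1}x)\cdots A(x)$ and
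\[
X_n(x)=\big(X_{n,1}(x),\dots,X_{n,m}(x)\big),\qquad X_{n,j}(x)=\frac1n\log\|A_j^n(x)\| .
\]
A H\"older map $C$ into the same group \emph{conjugates} $A$ to $C(\sigma x)^{-1}A(x)C(x)$. This changes $X_n$ by $O(1/n)$ and affects none of our statements. By an \emph{algebraic group} we mean a Zariski closed subgroup of $\prod_j\GL(V_j)$.

\begin{definition}
A H\"older cocycle $A:\Sigma\to G$ is \emph{reduced} in the algebraic group $G$ if no H\"older map $C:\Sigma\to G$ conjugates it into a proper algebraic subgroup of $G$.
\end{definition}

We also need finite covers. Let $c:\Sigma\to F$ be a continuous map to a finite group. After passing to a higher block presentation, $c$ depends only on $x_0$. The skew product $(x,f)\mapsto(\sigma x,c(x)f)$ is then the subshift of the graph with edges $(i,f)\to(i',c(i)f)$, where $i\to i'$ is an edge for $\Sigma$. Every edge lies on a cycle, so the skew product is a disjoint union of transitive subshifts.

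Each of these components covers $\Sigma$ with a constant number $k$ of sheets. Giving each lift of $[w]$ the mass $\mu([w])/k$ defines a weak Gibbs measure for the lift of $\varphi$. The lifted cocycle has the same distribution of $X_n$. A \emph{finite cover} is the result of finitely many such operations.

\begin{proposition}\label{p.reduce}
Every H\"older cocycle is conjugate to one that is reduced in some algebraic group $G$. After passing to a finite cover, $G$ can be taken Zariski connected.
\end{proposition}

\begin{proof}
Strictly decreasing sequences of algebraic groups are finite, which gives the first assertion. Suppose that the Zariski identity component $G^0$ differs from $G$. Let $F=G/G^0$, let $c(x)$ be the class of $A(x)$, and choose a section $s:F\to G$. On the skew product, $C(x,f)=s(f)$ conjugates the lifted cocycle to $s(c(x)f)^{-1}A(x)s(f)\in G^0$. Pass to a transitive component and reduce again. The group decreases strictly at each step, so the procedure stops.
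\end{proof}

From now on $A$ is reduced in $G$. \emph{If $m\ge2$ we pass to a finite cover on which $G$ is Zariski connected, keeping the names $\Sigma,\mu,\varphi$. If $m=1$ no cover is taken.} We fix $L\ge1$ such that $\|A_j(x)^{\pm1}\|\le e^L$ for all $j$ and $x$.

\subsection{Chains and rate functions}

Each $V_j$ is a $G$-module. For a nonzero subquotient $W$ of $V_j$, with its induced norm, let $A_W$ be the cocycle acting on $W$ and put
\[
\lambda(W,\nu)=\lim_{n\to\infty}\frac1n\int\log\|A_W^n\|\,d\nu\ \in[-L,L].
\]
This is an affine and upper semicontinuous function of $\nu$. It does not increase when $W$ is replaced by a subquotient. We fix one representative of each isomorphism class of composition factors of the $V_j$. The corresponding cocycles $A_T$ are the \emph{irreducible factors} of $A$.

For a module $U$ and a simple module $T$, let $U[T]$ be the smallest submodule of $U$ such that $T$ is not a composition factor of $U/U[T]$. It exists because $U/(U'\cap U'')$ embeds in $U/U'\oplus U/U''$. The operation is monotone in $U$. By minimality,
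\begin{equation}\label{e.quot}
\text{every nonzero quotient of $U[T]$ has $T$ as a composition factor.}
\end{equation}
In particular $U[T][T]=U[T]$.

\begin{definition}
A sequence $(T_1,\dots,T_r)$ of composition factors of $V_j$ is a \emph{chain} of $V_j$ if $V_j[T_1][T_2]\cdots[T_r]\neq0$.
\end{definition}

A single composition factor is a chain. Deleting or repeating terms of a chain gives a chain. If $U=U[T]\neq0$ and $T'\not\cong T$, then $U$ has $T$ as a quotient, so $U[T']\ne U$. Hence a chain of $V_j$ changes its value at most $\dim V_j-1$ times.

A \emph{path} of length $r$ is a sequence $\gamma=((\tau_1,\nu_1),\dots,(\tau_r,\nu_r))$, where the $\nu_k$ are invariant probabilities, $\tau_k\ge0$ and $\sum_k\tau_k=1$. It is \emph{ergodic} if all the $\nu_k$ are. Its cost and its growth vector $\Lambda(\gamma)\in\R^m$ are given by
\[
I(\gamma)=\sum_{k=1}^r\tau_kI(\nu_k),\qquad
\Lambda_j(\gamma)=\max_{(T_1,\dots,T_r)\text{ chain of }V_j}\ \sum_{k=1}^r\tau_k\lambda(T_k,\nu_k).
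\]
With the convention $\inf\emptyset=\infty$, we define for $a\in\R^m$
\begin{align}
\cI(a)&=\lim_{\delta\to0}\ \inf\{I(\gamma):\gamma\text{ an ergodic path},\ |\Lambda(\gamma)-a|<\delta\},\label{e.I}\\
J(a)&=\inf\{I(\gamma):\gamma\text{ a path of length }D,\ \Lambda(\gamma)\ge a\}.\label{e.J}
\end{align}
The function $\cI$ is lower semicontinuous and is infinite outside $[-L,L]^m$.

\begin{lemma}\label{l.paths}
\begin{enumerate}
\item Splitting a term $(\tau'+\tau'',\nu)$ of a path into $(\tau',\nu),(\tau'',\nu)$ changes neither $I$ nor $\Lambda$.
\item For every path $\gamma$ and $\delta>0$ there is an ergodic path $\gamma'$ with $I(\gamma')\le I(\gamma)+\delta$ and $\Lambda(\gamma')\ge\Lambda(\gamma)-\delta\one$.
\item $J(\Lambda(\gamma))\le I(\gamma)$ for paths $\gamma$ of any length.
\item The infimum in \eqref{e.J} is attained when it is finite. The function $J$ is lower semicontinuous and is the minimum of finitely many convex functions. Moreover $J(a)=\inf_{b\ge a}\cI(b)$.
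\end{enumerate}
\end{lemma}

\begin{proof}
(1) A chain for the original path can be extended by repetition. In a chain for the split path, one can keep the better of the two modules attached to $\nu$ and delete the other.

(2) The functions $I$ and $\lambda(T,\cdot)$ are bounded and integrate under the ergodic decomposition. Partitioning their joint range into small cubes, we find for each $\nu_k$ a finite convex combination of ergodic measures with nearly the same values. Replace $(\tau_k,\nu_k)$ by the corresponding list of terms.

(3) Choose a maximizing chain for each $j$. The indices split into at most $D$ intervals on which all these chains are constant. Replace the terms of each interval by their weighted average, and add terms of weight zero if needed.

(4) Paths of length $D$ form a compact space on which $I$ is lower semicontinuous and each $\Lambda_j$ is upper semicontinuous. This gives attainment and lower semicontinuity. Once a chain of length $D$ is fixed for each $j$, the cost and the constraints are linear in the measures $\tau_k\nu_k$, so the resulting infimum is convex in $a$. There are finitely many such choices.

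By (3) and lower semicontinuity, $J\le\cI$. As $J$ is nondecreasing, $J(a)\le\inf_{b\ge a}\cI(b)$. The reverse inequality follows from (2) by taking an accumulation point of $\Lambda(\gamma')$ as $\delta\to0$.
\end{proof}

\section{Statement of the results}

A set $F\subset\R^m$ is \emph{increasing} if $a\in F$ and $b\ge a$ imply $b\in F$.

\begin{maintheorem}\label{t.A}
Let $\mu$ be a weak Gibbs measure on a transitive one-sided subshift of finite type, and let $A_1,\dots,A_m$ be arbitrary H\"older cocycles. For every open set $O\subset\R^m$,
\begin{equation}\tag{LB}
\liminf_{n\to\infty}\frac1n\log\mu(X_n\in O)\ge-\inf_O\cI .
\end{equation}
For every closed increasing set $F\subset\R^m$,
\begin{equation}\tag{UB}
\limsup_{n\to\infty}\frac1n\log\mu(X_n\in F)\le-\inf_F\cI .
\end{equation}
Moreover, for every $a$ outside a finite union of boundaries of convex sets (a finite set if $m=1$),
\begin{equation}\label{e.exact}
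\lim_{n\to\infty}\frac1n\log\mu\big\{x:\|A_j^n(x)\|\ge e^{na_j}\text{ for }j=1,\dots,m\big\}=-J(a).
\end{equation}
\end{maintheorem}

Upper and lower constraints on Birkhoff averages of a H\"older function $\psi$ can be included by adding the scalar cocycles $e^{\pm\psi}$. Taking the $A_j$ to be the exterior powers of one cocycle gives the next statement, in which $s_1\ge\dots\ge s_d$ denote singular values.

\begin{maincorollary}\label{c.A}
Let $B:\Sigma\to\GL(d,\R)$ be H\"older and let $\mu$ be weak Gibbs. There is a function $J$, the minimum of finitely many convex functions, such that
\[
\lim_{n\to\infty}\frac1n\log\mu\big\{x:(s_1\cdots s_k)(B^n(x))\ge e^{na_k}\text{ for }k=1,\dots,d\big\}=-J(a)
\]
for all $a$ outside a finite union of boundaries of convex sets. The same holds for $B=Df$ on any transitive repeller of a $C^{1+\alpha}$ map $f$, with $\mu$ the equilibrium state of any H\"older potential.
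\end{maincorollary}

For the last assertion, code the repeller by a Markov partition. The equilibrium state is the image of a Gibbs measure. The pull-back of the tangent bundle is H\"older trivial because $\Sigma$ is totally disconnected.

Suppose now that $m=1$, and write $V=V_1$. If $A$ has no proper nonzero H\"older invariant subbundle, then $V$ is a simple $G$-module and all chains are constant. Thus the variational formula of \cite[Theorem B]{VZ} holds for such cocycles with no distortion or equicontinuity hypothesis.

\begin{maincorollary}\label{c.B}
If a H\"older cocycle has no proper nonzero H\"older invariant subbundle, then for all $a\ne\max_\nu\lambda(V,\nu)$
\[
\lim_{n\to\infty}\frac1n\log\mu\{\|A^n\|\ge e^{na}\}=\sup\Big\{h(\nu)+\int\varphi\,d\nu:\ \lambda(V,\nu)\ge a\Big\},
\]
where $\nu$ ranges over all invariant probabilities.
\end{maincorollary}

\subsubsection*{Full large deviation principles}

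A sequence satisfies the \emph{large deviation principle} with rate $\cI$ if (LB) holds for all open sets and (UB) holds for all closed sets. For $m=1$ put
\[
Y_n(x)=\sup\{X_n(x'):x'\in[x]_n\}.
\]
A cocycle $B$ has the \emph{weak Bowen property} if the oscillation of $\log\|B^n\|$ on cylinders of length $n$ is uniformly $o(n)$. An $\alpha$-H\"older cocycle $B$ is \emph{fiber bunched} if for some $N\ge1$
\begin{equation}\label{e.bunch}
\sup_x\|B^N(x)\|\,\|B^N(x)^{-1}\|\,\theta^{\alpha N}<1 .
\end{equation}

\begin{maintheorem}\label{t.B}
Let $A$ be a single H\"older cocycle and let $\mu$ be a weak Gibbs measure.
\begin{enumerate}
\item $Y_n$ satisfies the large deviation principle with rate $\cI$.
\item If $A$, or each of its irreducible factors, has the weak Bowen property, then $X_n$ satisfies the large deviation principle with rate $\cI$. This applies to all fiber-bunched cocycles and to all triangular cocycles.
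\item With no such hypothesis, $X_n$ satisfies \textup{(UB)} for every closed subset of $[\lambda(V,\nu_0),\infty)$, where $\nu_0$ is any ergodic equilibrium state of $\varphi$.
\end{enumerate}
\end{maintheorem}

By (1), when $m=1$ the function $\cI$ does not depend on the chosen reduction. The last theorem shows that the restrictions above reflect actual failures.

\begin{maintheorem}\label{t.C}
\begin{enumerate}
\item For every $\theta\in(0,1)$ and $\kappa>1/\theta$ there is a Lipschitz cocycle $A$ in $\GL(2,\R)$ over the one-sided full shift on three symbols such that $\|A(x)\|\,\|A(x)^{-1}\|\le\kappa$ for all $x$, and $X_n$ satisfies no large deviation principle for any weak Gibbs measure. The principle also fails for $\frac1n\log\|Df^n\|$ on a mixing real analytic repeller in $\R^3$.
\item There is a Lipschitz triangular cocycle in $\GL(2,\R)$ over a two-sided Bernoulli shift for which $\frac1n\log\mu(X_n\ge a)$ has no limit, for all $a$ in a nonempty open interval.
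\end{enumerate}
\end{maintheorem}

Replacing $\theta$ by $\theta^\alpha$ in (1) shows that the constant $1$ in \eqref{e.bunch} is optimal for every H\"older exponent. We do not decide the case of equality in \eqref{e.bunch}. For $m\ge2$ we make no claim about (UB) on sets that are not increasing.

\section{Examples and applications}

The first example shows that the rate is not determined by the Lyapunov exponents of invariant measures.

\begin{example}\label{ex.chain}
Let $\mu$ be the Bernoulli measure on $\{0,1\}^{\mathbb N}$ that gives the symbol $0$ probability $1/4$. Fix $\kappa>1$. Let $b(x)=\kappa$ if $x_0=0$ and $b(x)=\kappa^{-1}$ if $x_0=1$. Consider
\[
A=\begin{pmatrix}1&0\\0&b\end{pmatrix},\qquad A'=\begin{pmatrix}1&0\\1&b\end{pmatrix}.
\]
Both have the irreducible factors $1$ and $b$, and they have the same exponents for every invariant measure. Let $H(a)=\inf\{I(\nu):\int\log b\,d\nu\ge a\}$, so that $H(0)=\log(2/\sqrt3)$.

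For $A$ all chains are constant. Thus $J=0$ on $(-\infty,0]$ and $J=H$ on $(0,\infty)$, so $J$ jumps at $0$ and is not convex.

For $A'$ the second axis has no continuous invariant complement, since the equation $u\circ\sigma=1+bu$ has no solution on the orbit of $0101\cdots$. Hence the factor $1$ followed by the factor $b$ is a chain. For $a>0$ we get $J(a)=\inf_{0<\tau\le1}\tau H(a/\tau)$, which tends to $0$ with $a$.

The formula of Corollary~\ref{c.B} gives this second function for both cocycles. So the lower bound over all invariant measures in \cite[Theorem B]{VZ} does not extend to norms of reducible cocycles.
\end{example}

The next two examples prove Theorem~\ref{t.C}(1). The first uses a matrix that exchanges the axes, as in \cite{BV}. The exchange is exact at a single future, much like the internal tangency in \cite{CLR}.

\begin{example}\label{ex.lower}
Let $\Sigma=\{0,1,2\}^{\mathbb N}$, let $\kappa\theta>1$, and put $\beta=\frac12\log(\kappa\theta)$. Choose $z\in\{0,1\}^{\mathbb N}$ such that $Z(n)=\#\{i<n:z_i=0\}$ satisfies $\liminf Z(n)/n=0$ and $\limsup Z(n)/n=1$. Let $t$ be a continuous function with
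\[
\dist(\sigma x,z)\le t(x)\le25\dist(\sigma x,z).
\]
Put $c_0=1/\theta$, $c_1=\kappa$, $c_2=1$ and $B=\diag(1,\kappa^{-1})$. Define
\[
A(x)=\begin{pmatrix}t(x)&M\\M&0\end{pmatrix}\ \text{ if $x_0=2$ and $x_1\ne2$},\qquad A(x)=c_{x_0}B\ \text{ otherwise}.
\]
Here $M\ge1$ is so large that $\|A(x)\|\,\|A(x)^{-1}\|\le\kappa$ everywhere. The choice $t(x)=\dist(\sigma x,z)$ makes $A$ Lipschitz. We claim that
\begin{equation}\label{e.exlow}
\|A^n(x)\|\ge(\kappa\theta)^{-Z(n)}\qquad\text{for all $x$ and $n$}.
\end{equation}

All entries are nonnegative, so $\|A^n(x)\|$ is at least the product of the entries along any sequence of indices. Call $i<n$ a flip if $x_i=2\ne x_{i+1}$, and write $\dist(\sigma^{i+1}x,z)=\theta^{\ell_i}$ with $0\le\ell_i\le\infty$. The $\ell_i$ symbols following a flip are in $\{0,1\}$, and their matrices have $(1,1)$ entry at least $1/\theta$. So if $i+\ell_i<n$, the product of the $(1,1)$ entries over the times $i,\dots,i+\ell_i$ is at least $1$. These time intervals are disjoint, and outside them the $(1,1)$ entries are at least $1$.

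Only the last flip can have $i+\ell_i\ge n$. If it does, use its $(2,1)$ entry and then the $(2,2)$ entries of the remaining $\ell=n-1-i$ matrices. Their product is $M(\kappa\theta)^{-Z(\ell)}$. This proves \eqref{e.exlow}. Consequently $\{X_n<-\beta/4\}$ is empty for infinitely many $n$.

Now fix an integer $K$ with $\theta^K\kappa\le1$. Let $n=2\ell+1$, and let $x$ begin with $\ell+1$ symbols $2$ followed by $z_0\cdots z_{K\ell-1}$. Then $t(\sigma^\ell x)\le25\kappa^{-\ell}$ and
\[
A^n(x)=c_{z_0}\cdots c_{z_{\ell-1}}\begin{pmatrix}t(\sigma^\ell x)&M\kappa^{-\ell}\\M\kappa^{-\ell}&0\end{pmatrix},
\qquad\|A^n(x)\|\le(M+25)(\kappa\theta)^{-Z(\ell)} .
\]
By \eqref{e.gibbs} this cylinder has measure at least $e^{-Cn}$. Therefore $\mu(X_n\le-\beta/2)\ge e^{-Cn}$ for infinitely many $n$.

In a large deviation principle, the upper bound would force the rate to be finite at some point of $(-\infty,-\beta/2]$. The lower bound would then give $\mu(X_n<-\beta/4)>0$ for all large $n$, a contradiction.
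\end{example}

\begin{example}\label{ex.repeller}
Define $g(s)=5s-2i$ near $[2i/5,(2i+1)/5]$ for $i=0,1,2$, and let $\pi:\{0,1,2\}^{\mathbb N}\to\mathcal K$ code its Cantor repeller. If $x$ and $y$ first differ at position $k$, then $5^{-k-1}\le|\pi x-\pi y|\le5^{-k}$. So Example~\ref{ex.lower} applies with $\theta=1/25$ and $t(x)=25\,(g(\pi x)-\pi z)^2$.

The resulting matrix $A$ is a polynomial in $s=\pi x$ near each of the nine intervals of the second generation. Choose $M'$ with $\|(M'A)^{-1}\|\le1/5$ on $\mathcal K$, and put
\[
f(s,v)=(g(s),M'A(s)v),\qquad v\in\R^2 .
\]
This map is real analytic near the mixing repeller $\mathcal K\times\{0\}$, on which $Df=\diag(5,M'A)$. Thus $\frac1n\log\|Df^n\|=\log M'+X_n$. By Theorem~\ref{t.A} its upper tail has an exact rate. Yet it satisfies no large deviation principle for any equilibrium state of a H\"older potential.
\end{example}

The last example proves Theorem~\ref{t.C}(2). It is in the spirit of the counterexamples in the appendix of \cite{GS}.

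\begin{example}\label{ex.two}
Give $\{0,1\}^{\mathbb Z}$ the metric $\theta^{\min\{|i|:\,x_i\ne y_i\}}$. Take $\mu$ and $b$ as in Example~\ref{ex.chain}, with $\kappa=\theta^{-4}$. Choose integers $N_i$ with $N_{i+1}/N_i\to\infty$. Let $\chi_i$ be the indicator of the event $x_0\cdots x_{2N_i-1}=0^{N_i}1^{N_i}$, and put
\[
u_i=\theta^{3N_i}\sum_{k=0}^{2N_i-1}\kappa^{\min(k,2N_i-k)}\,\chi_i\circ\sigma^{-k}.
\]
Then $0\le u_i\le2N_i\theta^{-N_i}$ and $\mu(u_i\ne0)\le2N_i(3/16)^{N_i}$, so $u=\sum_iu_i$ is finite almost everywhere. The following sum telescopes:
\[
u_i\circ\sigma-bu_i=\theta^{3N_i}\big(\chi_i\circ\sigma-\chi_i\circ\sigma^{1-2N_i}\big).
\]
The right side has Lipschitz constant at most $2\theta^{N_i}$. Its sum over $i$ is therefore a Lipschitz function $\psi$. With $b_n=\prod_{k<n}b\circ\sigma^k$, we have almost everywhere
\[
A:=\begin{pmatrix}1&0\\\psi&b\end{pmatrix},\qquad A^n=\begin{pmatrix}1&0\\u\circ\sigma^n-b_nu&b_n\end{pmatrix}.
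\]
Fix $0<a<\frac1{20}\log(1/\theta)$.

First let $N=N_i$ and $n=20N$, with $i$ large. Consider the points such that $\chi_i(\sigma^{19N}x)=1$, at most one third of $x_0,\dots,x_{19N-1}$ are zeros, and $u_l(x)=0$ for all $l>i$. They have measure at least $\frac14(3/16)^N$. At such points $u(\sigma^nx)\ge\theta^{-N}$, $u(x)\le\kappa^N$ and $b_n(x)\le\kappa^{-5N}$. Hence $X_n(x)\ge a$, and
\[
\limsup_{n\to\infty}\frac1n\log\mu(X_n\ge a)\ge-\frac1{20}\log\frac{16}3>-0.09 .
\]

Next let $n=\lfloor\sqrt{N_iN_{i+1}}\rfloor$. Outside a set of superexponentially small measure, all $u_l$ with $l>i$ vanish at both $x$ and $\sigma^nx$. There $\|A^n\|\le e^{o(n)}\max(1,b_n)$. So $X_n\ge a$ forces $b_n\ge1$, an event of measure at most $(\sqrt3/2)^n$. The lower limit is thus at most $\log(\sqrt3/2)<-0.14$.
\end{example}

\section{Proof of the main results}

We use the following elementary inequality. If $B$ is a continuous cocycle and $f=\frac1N\log\|B^N\|$, then there is a constant $C$ such that
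\begin{equation}\label{e.block}
\log\|B^n(x)\|\le S_nf(x)+C\qquad\text{for all $x$ and $n$}.
\end{equation}
To see this, cut the product into blocks of length $N$ in each of the $N$ possible ways and average.

\subsection{H\"older sections}

The first lemma is where we use that $A$ is reduced. Let $W$ be a tensor product of subquotients of the $V_j$, and write $A_W$ for the induced cocycle.

\begin{lemma}\label{l.span}
Let $u:\Sigma\to W$ be H\"older, and put
\[
E(y)=\operatorname{span}\{A_W^n(x)u(x):n\ge0,\ \sigma^nx=y\}.
\]
Then $E(y)$ does not depend on $y$ and is a $G$-submodule of $W$.
\end{lemma}

\begin{proof}
Clearly $A_W(x)E(x)\subset E(\sigma x)$. For each word $w$, the vector $A_W^{|w|}(wy)u(wy)$ is a H\"older function of $y$ on the open and closed set where $wy$ is admissible. Hence the set where $\dim E$ is maximal is open. It is also forward invariant, and it contains an iterated preimage of every point. So it is all of $\Sigma$. It follows that $E$ is a H\"older map into a Grassmannian and that $A_W(x)E(x)=E(\sigma x)$.

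For every $y$, the map $E$ sends the dense set of iterated preimages of $y$ into the orbit $G\cdot E(y)$. All these orbits therefore have the same closure. Orbits of a real algebraic group in a Grassmannian are locally closed embedded submanifolds (see \cite[\S3.1]{Zi}). Two orbits with the same closure are both open and dense in it, so they coincide. Thus $E$ takes its values in a single orbit $G\cdot E_0$.

The map $g\mapsto gE_0$ onto this orbit has smooth local sections. Using a fine partition of $\Sigma$ into cylinders, we obtain a H\"older map $C:\Sigma\to G$ with $E(x)=C(x)E_0$. Then $C(\sigma x)^{-1}A(x)C(x)$ lies in the stabilizer of $E_0$, which is an algebraic subgroup. As $A$ is reduced, this stabilizer is $G$.
\end{proof}

The second lemma provides the sections to which Lemma~\ref{l.span} will be applied. Let $\hat\nu$ be the natural extension of an ergodic measure $\nu$. For a two-sided sequence $\hat x=(x_i)_{i\in\mathbb Z}$ write $z=x_0x_1\cdots$ and $p_k=x_{-k}\cdots x_{-1}$.

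\begin{lemma}\label{l.fast}
Let $B:\Sigma\to\GL(W)$ be H\"older, with top Lyapunov exponent $\lambda$ for $\nu$. For $\hat\nu$-almost every $\hat x$ there is a H\"older map $u:[x_0]\to W$ with $u(z)\ne0$ and the following property. If $y\in[x_0]$ and $\xi\in W^*$ satisfy $\xi(u(y))\ne0$, then
\[
\liminf_{k\to\infty}\frac1k\log\|\xi\circ B^k(p_ky)\|\ge\lambda .
\]
\end{lemma}

\begin{proof}
Let $B$ be $\alpha$-H\"older, put $\vartheta=\theta^\alpha$, and choose $\vep>0$ with $e^{3\vep}\vartheta<1$. Choose $N$ such that $f=\frac1N\log\|B^N\|$ has $\int f\,d\nu<\lambda+\vep$. For almost every $\hat x$, Birkhoff's theorem for the inverse shift gives $S_kf(p_kz)=k\int f\,d\nu+o(k)$. By the Oseledets theorem there are also nonzero vectors $v_k$ with
\[
B(p_{k+1}z)v_{k+1}=v_k,\qquad\tfrac1k\log\|v_k\|\to-\lambda .
\]
Fix such an $\hat x$. The constants $C$ below may depend on it.

Since $f$ is H\"older, for $y\in[x_0]$ and $0\le i\le k$ the sum $S_{k-i}f(p_ky)$ differs by a bounded amount from $S_kf(p_kz)-S_if(p_iz)$. By \eqref{e.block},
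\begin{equation}\label{e.pesin}
\|B^{k-i}(p_ky)\|\le Ce^{(k-i)(\lambda+\vep)+\vep k}.
\end{equation}
Put $M_k(y)=B^k(p_ky)=B(p_1y)\cdots B(p_ky)$. For $y,y'\in[x_0]$,
\[
M_k(y)-M_k(y')=\sum_{i=1}^kM_{i-1}(y)\,\big[B(p_iy)-B(p_iy')\big]\,B^{k-i}(p_ky').
\]
By \eqref{e.pesin}, the $i$th term has norm at most $Ce^{k(\lambda+2\vep)}(e^\vep\vartheta)^i\dist(y,y')^\alpha$. So the $\alpha$-H\"older norm of $M_k$ on $[x_0]$ satisfies $\|M_k\|_\alpha\le Ce^{k(\lambda+2\vep)}$.

Now let $u_k(y)=M_k(y)v_k$. Then $u_k(z)=v_0$ and
\[
u_{k+1}(y)-u_k(y)=M_k(y)\,\big[B(p_{k+1}y)-B(p_{k+1}z)\big]\,v_{k+1}.
\]
The bracket has $\alpha$-H\"older norm at most $C\vartheta^k$, and $\|v_{k+1}\|\le Ce^{-k(\lambda-\vep)}$. Hence $\|u_{k+1}-u_k\|_\alpha\le C(e^{3\vep}\vartheta)^k$. Thus $u_k$ converges to a H\"older map $u$ with $u(z)=v_0$. Finally $\|\xi\circ M_k(y)\|\ge|\xi(u_k(y))|/\|v_k\|$, which gives the last assertion.
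\end{proof}

\subsection{Steering linear functionals}

The next proposition takes the place of the gluing of orbit segments. Its point is the uniformity in the endpoint $y$ and in the functionals $\xi_j$.

\begin{proposition}\label{p.steer}
Let $\nu$ be ergodic. For each $j$, let $U_j\subset V_j$ be a nonzero submodule and let $c_j\in\R$ satisfy $\lambda(Q,\nu)\ge c_j$ for every nonzero quotient $Q$ of $U_j$. Let $\cF$ be a finite set of continuous functions and let $\vep>0$.

Then there is $K$ with the following property. For all $n\ge0$, $y\in\Sigma$ and nonzero $\xi_j\in U_j^*$, there is a set $\cG\subset\sigma^{-n}(y)$ such that
\begin{equation}\label{e.s1}
\sum_{x\in\cG}e^{S_n\varphi(x)}\ge e^{-n(I(\nu)+\vep)-K},
\end{equation}
and every $x\in\cG$ satisfies
\begin{align}
\|\xi_j\circ A^n_{U_j}(x)\|&\ge e^{n(c_j-\vep)-K}\|\xi_j\|&&(1\le j\le m),\label{e.s2}\\
\Big|S_nf(x)-n\int f\,d\nu\Big|&\le n\vep+K&&(f\in\cF).\label{e.s3}
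\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $y$ and unit functionals $\xi_j$. We show that for some $n\ge1$ there is a set $\cG$ for which \eqref{e.s1}--\eqref{e.s3} hold strictly with $K=0$.

Let $Q_j$ be the quotient of $U_j$ by the largest submodule contained in $\ker\xi_j$. We regard $\xi_j$ as a functional on $Q_j$, which does not change the norms in \eqref{e.s2}. On $Q_j$ it vanishes on no nonzero submodule. For almost every $\hat x$, Lemma~\ref{l.fast} gives H\"older maps $u_j:[x_0]\to Q_j$ with $u_j(z)\ne0$. Put
\[
W=Q_1\otimes\dots\otimes Q_m,\qquad\xi=\xi_1\otimes\dots\otimes\xi_m,\qquad u=u_1\otimes\dots\otimes u_m,
\]
and extend $u$ by zero outside $[x_0]$.

None of the polynomial functions $g\mapsto\xi_j(gu_j(z))$ vanishes identically on $G$. Either $m=1$ or $G$ is Zariski connected, hence irreducible. So their product $\xi(gu(z))$ does not vanish identically either. By Lemma~\ref{l.span}, $E(y)=E(z)$ contains $gu(z)$ for all $g\in G$. Thus $\xi$ does not vanish on $E(y)$. This means that there is a word $v$ with $vy\in[x_0]$ and
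\[
\xi_j\big(A_{Q_j}^{|v|}(vy)u_j(vy)\big)\ne0\qquad\text{for every }j.
\]
Lemma~\ref{l.fast}, applied at the point $vy$, now gives
\begin{equation}\label{e.good}
\liminf_{k\to\infty}\frac1k\log\big\|\xi_j\circ A_{Q_j}^{k+|v|}(p_kvy)\big\|\ge c_j\qquad\text{for every }j.
\end{equation}

For a given word $v$, the conditions $vy\in[x_0]$ and \eqref{e.good} define a Borel set of sequences $\hat x$. There are countably many words, so one of these sets has positive $\hat\nu$-measure. By Egorov's theorem it contains a set $\Omega$ of positive measure on which \eqref{e.good} holds uniformly, and on which the limits
\[
-\tfrac1k\log\nu([p_k])\to h(\nu),\qquad\tfrac1kS_kf(p_kz)\to\int f\,d\nu\quad(f\in\cF\cup\{\varphi\})
\]
are uniform. Here we used the theorems of Shannon--McMillan--Breiman and Birkhoff for the inverse shift.

The number of distinct words $p_k$ with $\hat x\in\Omega$ is then at least $e^{kh(\nu)-o(k)}$. By uniform continuity, $S_{k+|v|}f(p_kvy)=S_kf(p_kz)+o(k)$ for each of these functions $f$. So $n=k+|v|$ and $\cG=\{p_kvy:\hat x\in\Omega\}$ have the required properties when $k$ is large.

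\emph{Step 2.} The strict inequalities of Step 1 involve finitely many words. They persist, with the same words, when $y$ and the $\xi_j$ vary slightly. The product of $\Sigma$ and the unit spheres of the $U_j^*$ is compact. Hence there is $N_*$ such that for every $(y,\xi_1,\dots,\xi_m)$ the conclusion holds with $K=0$ at some time $N\in[1,N_*]$.

Choose $K$ so large that the conclusion holds for all $n\le N_*$ with $\cG=\sigma^{-n}(y)$. We continue by induction on $n$, with the same $K$. Given $n>N_*$, $y$ and the $\xi_j$, take the time $N$ and the set $\cG'\subset\sigma^{-N}(y)$ just described. For each $y'\in\cG'$, apply the induction hypothesis to $n-N$, $y'$ and the functionals $\xi_j\circ A^N_{U_j}(y')$. Let $\cG$ be the union of the resulting sets, which are disjoint.

If $\sigma^{n-N}x=y'$, then $A^n(x)=A^N(y')A^{n-N}(x)$ and $S_nf(x)=S_{n-N}f(x)+S_Nf(y')$. So the three inequalities for the two time intervals combine to give those for $n$.
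\end{proof}

\subsection{An upper estimate by chains}

For a composition factor $T$ put $f_{T,N}=\frac1N\log\|A_T^N\|$, so that $|f_{T,N}|\le L$. Given weights $\tau_1,\dots,\tau_r$ and an integer $n$, we split $\{0,\dots,n-1\}$ into consecutive intervals $\Delta_1,\dots,\Delta_r$ with $|\#\Delta_k-\tau_kn|\le1$.

\begin{lemma}\label{l.chain}
Fix $N$ and weights $\tau_k\le\delta$. Then, uniformly in $x$ as $n\to\infty$,
\begin{equation}\label{e.chain}
X_{n,j}(x)\le\max_{(T_1,\dots,T_r)}\ \frac1n\sum_{k=1}^r\sum_{i\in\Delta_k}f_{T_k,N}(\sigma^ix)+2DL\delta+o(1),
\end{equation}
where the maximum is over the chains of $V_j$. If $m=1$, the same bound holds for $Y_n(x)$.
\end{lemma}

\begin{proof}
Let $R\subset\operatorname{End}(V_j)$ be the algebra spanned by the action of $G$. Its radical satisfies $(\Rad R)^D=0$. By Wedderburn's principal theorem \cite[\S11.6]{Pi}, $R=R_0\oplus\Rad R$ for a semisimple subalgebra $R_0$ containing the identity. The projection $s:R\to R_0$ is an algebra homomorphism.

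Write $1=\sum_Te_T$ as the sum of the primitive central idempotents of $R_0$. They are indexed by the composition factors $T$ of $V_j$. The algebra $e_TR_0$ acts faithfully on $T$, and the radical acts as zero on $T$. So $\|e_Ts(g)\|$ is at most a constant times the norm of $g$ acting on $T$. As an $R_0$-module, any module is the direct sum of its composition factors. Therefore $e_T$ annihilates $U/U[T]$, that is,
\begin{equation}\label{e.idem}
e_TU\subset U[T]\qquad\text{for every submodule }U\subset V_j.
\end{equation}

Split each factor of $A_j^n(x)$ into its parts in $R_0$ and $\Rad R$, and expand the product. Terms with $D$ or more radical factors vanish. Inserting $1=\sum_Te_T$, we are left with $O(n^D)$ terms of the form
\[
e_{T'_l}s(B_l)\,\rho_{l-1}\cdots\rho_2\,e_{T'_2}s(B_2)\,\rho_1\,e_{T'_1}s(B_1),\qquad l\le D.
\]
Here the $\rho_i\in\Rad R$ are bounded, and each $B_i$ is the product of the cocycle over an interval of times, possibly empty. By \eqref{e.idem} such a term maps $V_j$ into $V_j[T'_1]\cdots[T'_l]$. So it vanishes unless $(T'_1,\dots,T'_l)$ is a chain.

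Applying \eqref{e.block} to each $B_i$ acting on $T'_i$, we obtain
\[
\log\|A_j^n(x)\|\le\max\sum_{i=0}^{n-1}f_{T(i),N}(\sigma^ix)+O(\log n),
\]
where the maximum is over the chains $(T(0),\dots,T(n-1))$. Such a chain is non-constant on at most $D$ of the intervals $\Delta_k$. On each of those, replace it by its first value there. The result is still a chain, and the sum changes by at most $2DL(\delta n+1)$. This proves \eqref{e.chain}.

The right side of \eqref{e.chain} oscillates by $o(1)$ on cylinders of length $n$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{t.A}}

When $m=1$, the arguments below also prove (LB) and (UB) for $Y_n$. This will be used for Theorem~\ref{t.B}.

\subsubsection*{Lower bound}

By \eqref{e.I}, it suffices to show that
\begin{equation}\label{e.goal}
\liminf_{n\to\infty}\frac1n\log\mu(X_n\in O)\ge-I(\gamma)
\end{equation}
for every ergodic path $\gamma$ with $\Lambda(\gamma)\in O$. Fix $\vep>0$. By Lemma~\ref{l.paths}(1) we may assume that all $\tau_k\le\vep$. Choose $N$ such that $\int f_{T,N}\,d\nu_k\le\lambda(T,\nu_k)+\vep$ for all $T$ and $k$, and let $\cF$ consist of the functions $f_{T,N}$.

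For each $j$ choose a chain $(T_{j,1},\dots,T_{j,r})$ that attains $\Lambda_j(\gamma)$, and put $U_{j,k}=V_j[T_{j,1}]\cdots[T_{j,k}]$. Then
\[
V_j\supset U_{j,1}\supset\dots\supset U_{j,r}\ne0 .
\]
By \eqref{e.quot}, Proposition~\ref{p.steer} applies to $\nu_k$ and the modules $U_{j,k}$, with $c_j=\lambda(T_{j,k},\nu_k)$.

Take any $y\in\Sigma$, and functionals $\xi_j\in V_j^*$ of norm one whose restrictions to $U_{j,r}$ also have norm one. We construct preimages of $y$ over the time intervals $\Delta_r,\Delta_{r-1},\dots,\Delta_1$, in this order. On $\Delta_k$ we apply Proposition~\ref{p.steer} to the current point and to the restrictions to $U_{j,k}$ of the current functionals. We then pull the functionals back, on all of $V_j$, to each new point. In passing from $\Delta_k$ to $\Delta_{k-1}$ we restrict to a larger subspace, so the norms of the restrictions do not decrease.

This produces a set $\cG_n(y)\subset\sigma^{-n}(y)$ with
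\begin{equation}\label{e.weight}
\sum_{x\in\cG_n(y)}e^{S_n\varphi(x)}\ge e^{-n(I(\gamma)+\vep)-O(1)},
\end{equation}
whose points satisfy
\begin{equation}\label{e.window}
\Lambda_j(\gamma)-\vep-o(1)\le X_{n,j}(x)\le\Lambda_j(\gamma)+(2+2DL)\vep+o(1).
\end{equation}
The first inequality in \eqref{e.window} comes from \eqref{e.s2}. The second comes from \eqref{e.s3} and Lemma~\ref{l.chain}, and for $m=1$ it also holds for $Y_n(x)$. All error terms are uniform in $y$.

It remains to pass from preimages to the measure $\mu$. Let $A$ be $\alpha$-H\"older, and fix an integer $\ell$ with $e^{2L}\theta^{\alpha\ell}<1$. If $x'\in[x]_{(\ell+1)n}$, then
\[
\|A_j^n(x')-A_j^n(x)\|\le Cne^{Ln}\theta^{\alpha\ell n}=o(e^{-Ln}),\qquad\text{while }\ \|A_j^n(x)\|\ge e^{-Ln}.
\]
So \eqref{e.window} holds throughout $[x]_{(\ell+1)n}$ for each $x\in\cG_n(y)$. For small $\vep$ and large $n$, these cylinders lie in $\{X_n\in O\}$. By \eqref{e.gibbs},
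\[
\mu([x]_{(\ell+1)n})\ge e^{-o(n)}e^{S_n\varphi(x)}\mu([y]_{\ell n}).
\]
Choose one point $y$ in each cylinder of length $\ell n$. The cylinders $[x]_{(\ell+1)n}$ obtained from all these $y$ and all $x\in\cG_n(y)$ are disjoint. Summing and using \eqref{e.weight}, we get $\mu(X_n\in O)\ge e^{-n(I(\gamma)+\vep)-o(n)}$. Letting $\vep\to0$ proves \eqref{e.goal}.

\subsubsection*{Upper bound}

Let $F$ be closed and increasing, and suppose that the left side of (UB) is larger than $-c$. By Lemma~\ref{l.paths}(4), $\inf_F\cI=\inf_FJ$. So we must show that $\inf_FJ\le c$.

Fix $r$ and take all $\tau_k=1/r$. Let $\mathcal E_n(x)$ be the $r$-tuple of empirical measures of the orbit of $x$ over $\Delta_1,\dots,\Delta_r$. Put $I=\infty$ on probabilities that are not invariant. For every closed set $\mathcal C$ of $r$-tuples of probabilities we have the standard bound
\begin{equation}\label{e.emp}
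\limsup_{n\to\infty}\frac1n\log\mu(\mathcal E_n\in\mathcal C)\le-\inf_{\eta\in\mathcal C}\frac1r\sum_{k=1}^rI(\eta_k).
\end{equation}
Indeed, for continuous functions $\psi_1,\dots,\psi_r$, condition \eqref{e.gibbs} gives
\[
\limsup_{n\to\infty}\frac1n\log\int\exp\Big(\sum_k\sum_{i\in\Delta_k}\psi_k\circ\sigma^i\Big)d\mu\le\frac1r\sum_kP(\varphi+\psi_k).
\]
Also $I(\eta)=\sup_\psi\{\int\psi\,d\eta-P(\varphi+\psi)\}$ by \cite[Theorems 9.11 and 9.12]{Wa}. Chebyshev's inequality and a finite cover of the compact set $\mathcal C$ then yield \eqref{e.emp}.

Define a continuous map $\Phi_N$ from $r$-tuples to $\R^m$ by
\[
\Phi_{N,j}(\eta)=\max_{(T_1,\dots,T_r)\text{ chain of }V_j}\ \frac1r\sum_{k=1}^r\int f_{T_k,N}\,d\eta_k,
\]
and let $\mathcal C_N=\{\eta:\Phi_N(\eta)+(3DL/r)\one\in F\}$. Since $F$ is increasing, Lemma~\ref{l.chain} shows that $X_n\in F$ implies $\mathcal E_n\in\mathcal C_N$ for large $n$. When $m=1$, so does $Y_n\in F$. By \eqref{e.emp}, the compact set
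\[
\mathcal C_N'=\Big\{\eta\in\mathcal C_N:\frac1r\sum_kI(\eta_k)\le c\Big\}
\]
is nonempty.

Let $N$ run through the powers of $2$. On tuples of invariant measures, $\Phi_N$ then decreases to the growth vector of the path $((1/r,\eta_k))_k$. So the sets $\mathcal C'_N$ are nested and have a common point. As $F$ is closed, this point gives a path $\gamma_r$ with
\[
I(\gamma_r)\le c,\qquad\Lambda(\gamma_r)+(3DL/r)\one\in F.
\]
Let $a$ be an accumulation point of $\Lambda(\gamma_r)$ as $r\to\infty$. Then $a\in F$, and $J(a)\le c$ by Lemma~\ref{l.paths}(3) and (4). This proves (UB).

\subsubsection*{The exact rate}

Apply (UB) to $\{b:b\ge a\}$ and (LB) to its interior. The upper limit in \eqref{e.exact} is at most $-J(a)$, and the lower limit is at least $-J(a+\delta\one)$ for every $\delta>0$. So \eqref{e.exact} holds wherever $J$ is continuous as a map into $[0,\infty]$. A convex function is continuous in this sense off the boundary of the set where it is finite. Lemma~\ref{l.paths}(4) now finishes the proof. \qed

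\subsection{Proof of Theorem~\ref{t.B}}

Let $Z_n=Y_n$ in case (1) and $Z_n=X_n$ in cases (2) and (3). If $A$ itself has the weak Bowen property, then $X_n-Y_n\to0$ uniformly and (2) follows from (1). By Appendix~A this covers fiber-bunched cocycles. So in case (2) we may assume that every irreducible factor has the weak Bowen property. For a triangular cocycle we can start the reduction inside the triangular group. The factors are then one-dimensional, and they have this property by uniform continuity.

The lower bound has already been proved. Since $Z_n$ is bounded, the upper bound follows by compactness from the following local statement:
\begin{equation}\label{e.local}
\text{if }\ \limsup_{n\to\infty}\frac1n\log\mu(|Z_n-a|\le\delta)>-c\ \text{ for all }\delta>0,\ \text{ then }\ \cI(a)\le c .
\end{equation}
In case (3) we need this only for $a\ge\lambda(V,\nu_0)$. Assume the hypothesis of \eqref{e.local} and fix $\delta>0$. We find one path on each side of $a$ and interpolate between them.

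By (UB) for the half-line $[a-\delta,\infty)$ and Lemma~\ref{l.paths}, there is an ergodic path $\gamma=((\tau_k,\nu_k))_k$ with
\[
I(\gamma)\le c+\delta,\qquad\Lambda(\gamma)\ge a-2\delta .
\]
We claim that there is also an ergodic measure $\nu$ with
\begin{equation}\label{e.nu}
I(\nu)\le c+\delta,\qquad\lambda(T,\nu)\le a+2\delta\quad\text{for all composition factors }T.
\end{equation}

In case (3) take $\nu=\nu_0$. In the other cases take a large $n$ with $\mu(|Z_n-a|\le\delta)\ge e^{-cn}$, and consider the words $w$ of length $n$ whose cylinders meet this event. For each of them and each $T$,
\begin{equation}\label{e.supw}
\sup_{[w]}\log\|A_T^n\|\le n(a+\delta)+o(n).
\end{equation}
This follows from the definition of $Y_n$ in case (1), and from the weak Bowen property of $A_T$ in case (2).

Among these words choose a family $\cW$ with a common first symbol and a common last symbol, such that $M=\sum_{w\in\cW}\mu([w])\ge q^{-2}e^{-cn}$. Choose a word $v$ of length at most $q$ such that $wvw'$ is admissible for all $w,w'\in\cW$, and put $\ell=n+|v|$. Concatenate the blocks $wv$ independently, with probabilities $\pi_w=\mu([w])/M$. Let $\nu$ be the average of the first $\ell$ shifts of the resulting measure. It is ergodic, and by \eqref{e.gibbs}
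\[
\ell\,h(\nu)=-\sum_w\pi_w\log\pi_w,\qquad\ell\int\varphi\,d\nu=\sum_w\pi_w\log\mu([w])+o(n).
\]
Hence $\ell I(\nu)=-\log M+o(n)$. Submultiplicativity and \eqref{e.supw} give $\ell\lambda(T,\nu)\le n(a+\delta)+o(n)$. This proves \eqref{e.nu} when $n$ is large.

For $s\in[0,1]$ let $\gamma^s$ be the path consisting of the terms $(s\tau_k,\nu_k)$ followed by $(1-s,\nu)$. It is ergodic and its cost is at most $c+\delta$. The function $s\mapsto\Lambda(\gamma^s)$ is a maximum of finitely many affine functions, so it is continuous. Terms of weight zero do not affect $\Lambda$, and therefore
\[
\Lambda(\gamma^0)=\max_T\lambda(T,\nu)\le a+2\delta,\qquad\Lambda(\gamma^1)=\Lambda(\gamma)\ge a-2\delta .
\]
So $|\Lambda(\gamma^s)-a|\le2\delta$ for some $s$. Letting $\delta\to0$ gives $\cI(a)\le c$. This proves \eqref{e.local} and the theorem. \qed

\section*{Appendix A: Distortion of fiber-bunched cocycles}

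We recall the classical estimate behind the construction of holonomies \cite{BGV}. Let $B$ be $\alpha$-H\"older and satisfy \eqref{e.bunch}. Then
\[
\|B^k(y)\|\,\|B^k(y)^{-1}\|\,\theta^{\alpha k}\le C\rho^k
\]
for some $\rho<1$ and all $y$ and $k$. For $x'\in[x]_n$ we can write $B^n(x')B^n(x)^{-1}=H_0H_1\cdots H_{n-1}$, where
\[
H_k=B^k(\sigma^{n-k}x)\,\big[B(\sigma^{n-k-1}x')B(\sigma^{n-k-1}x)^{-1}\big]\,B^k(\sigma^{n-k}x)^{-1}.
\]
The bracket is within $C\theta^{\alpha k}$ of the identity, so $\|H_k\|\le1+C\rho^k$. The product of the $H_k$ is therefore bounded independently of $n$, $x$ and $x'$. Hence $\log\|B^n\|$ has uniformly bounded oscillation on cylinders of length $n$, and $B$ has the weak Bowen property.

\end{document}
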